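\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\sD}{\mathsf D}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{Tr}

\begin{document}

\title[Effective mass of bipolarons]{Effective mass of bipolarons and multipolarons\\ at strong coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

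\begin{abstract}
We determine how heavy a bound state of $N$ Fr\"ohlich polarons is when the coupling constant $\alpha$ is large. For every Coulomb repulsion at which the Pekar--Tomasevich functional binds, the effective mass is of order $\alpha^4$. The energy--momentum relation obeys the Landau--Pekar law, with a constant lying between the extreme values that this law assigns to the minimizers. No uniqueness, symmetry or non-degeneracy of minimizers is assumed for this. For the bipolaron we also show how a loss of spherical symmetry would appear in the energy--momentum relation.
\end{abstract}

\maketitle

\section{Introduction}

An electron in a polar crystal carries a polarization cloud with it, and several electrons can bind by sharing one cloud. The subject of this paper is the mass of such a bound state. We work with Fr\"ohlich's Hamiltonian for $N$ electrons, with a quantized field and no cutoff,
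$$
H_\alpha=\sum_{j=1}^N\Big(-\Delta_j-\frac{\sqrt\alpha}{\sqrt2\,\pi}\int_{\R^3}\big(\tilde a_ke^{ik\cdot x_j}+\tilde a_k^*e^{-ik\cdot x_j}\big)\frac{dk}{|k|}\Big)+\int_{\R^3}\tilde a_k^*\tilde a_k\,dk+2\alpha UW .
$$
Here $W=\sum_{i<j}|x_i-x_j|^{-1}$, and $\tilde a_k,\tilde a^*_k$ are the usual operators on the Fock space over $L^2(\R^3)$. The repulsion $U\ge0$ is normalized so that the physical range is $U\geq1$. We impose no statistics. (All results hold equally, with the same proofs, for wave functions symmetric in the $x_j$. For $N=2$ these describe the singlet bipolaron.)

The total momentum is conserved. If $E_\alpha(P)$ is the lowest energy at total momentum $P$, the \emph{effective mass} is
$$
m_{\rm eff}(\alpha)=\lim_{P\to0}\frac{P^2}{2(E_\alpha(P)-E_\alpha(0))}\,.
$$
Our statements about $m_{\rm eff}$ apply to both the upper and the lower limit, so the existence of the limit need not be discussed.

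Put $\lambda=2\alpha$. For large $\alpha$ one has $E_\alpha(0)\sim\lambda^2e_N$ \cite{LT,MS,AL}, where $e_N$ is the infimum of the Pekar--Tomasevich functional
$$
\cE_U[\psi]=\int_{\R^{3N}}\big(|\nabla\psi|^2+UW|\psi|^2\big)dx-D[\rho_\psi,\rho_\psi]
$$
over $\psi\in H^1(\R^{3N})$ with $\|\psi\|=1$. The density $\rho_\psi$ is the sum of the $N$ one-particle marginals of $|\psi|^2$, and $D[\rho,\rho]=\frac12\iint\rho(y)\rho(z)|y-z|^{-1}dy\,dz$. We assume throughout that there is \emph{binding},
\begin{equation}\label{bind}
e_N<e_n+e_{N-n}\qquad\text{for all }1\le n<N .
\end{equation}
For $N=1$ this is no condition. For $N=2$ it means $U<U_c$, where $1<U_c<\infty$ \cite{Lw,FLST}, so physical values of $U$ are included. For larger $N$ see \cite{Lw}. Under \eqref{bind} minimizers exist.

Landau and Pekar \cite{LP} predicted the mass of one polaron by computing the kinetic energy of a rigidly moving cloud. For a cloud generated by a density $\rho$, their argument gives the mass tensor $\lambda^4M$, where
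\begin{equation}\label{tensor}
M_{lm}=\iint_{\R^3\times\R^3}\frac{\partial_l\rho(y)\,\partial_m\rho(z)}{|y-z|}\,dy\,dz .
\end{equation}
If $\rho$ is radial, $M$ is the scalar $\frac{4\pi}3\int\rho^2$.

For a \emph{single} polaron this prediction, formulated as a conjecture by Spohn \cite{Sp}, has recently become a theorem. Lieb and Seiringer \cite{LS} showed that the mass diverges, and lower bounds were improved in \cite{BP,Se,BMSV} until they reached the order $\alpha^4$. The Landau--Pekar parabola was obtained for $|P|\sim\alpha^2$ in \cite{MMS,BS}. Together with Polzer's concavity theorem \cite{Po}, this gives the sharp upper bound on the mass. The sharp lower bound is due to Brooks \cite{Br}.

For the bipolaron, Miyao and Spohn \cite{MS} proved that there is a ground state at small momentum and that its mass is at least the bare one. As far as we know, not even the divergence of the mass has been proved for any $N\ge2$. There are two obstacles. The probabilistic arguments, including that of \cite{Po}, write the path measure as a positive mixture of Gaussians, and the repulsion destroys this positivity. The sharp analytic results rest on the uniqueness \cite{Li} and non-degeneracy \cite{Le} of Pekar's minimizer. For two electrons, Frank, Lieb and Seiringer \cite{FLS} proved that the minimizer is unique up to translations and a phase, hence spherical, if $U$ is below some small $U_s$. In the physical range it is not known whether the bipolaron has one center or two.

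We shall show that the mass can be controlled without settling this question. Of the minimizers we use only that they form a compact set modulo translations. Our strategy is to represent the field by a multiplication operator. The energy of a state is then the energy of its modulus plus the kinetic energy of its phase, and only the phase carries momentum. This lets us estimate $E_\alpha(P)-E_\alpha(0)$ directly, although we know each term only up to $o(\alpha^2)$.

A non-spherical cloud has two natural masses. A fast cloud can turn its heaviest axis into the direction of motion, while a slow one is spread evenly over all orientations. Accordingly we put
$$
m=\text{largest eigenvalue of }M,\qquad \mu=\frac3{\tr M^{-1}}\,.
$$
Let $m_-\le m_+$ and $\mu_-\le\mu_+$ be the extreme values of these numbers over all minimizers of $\cE_U$. They are positive and finite.

\begin{theorem}\label{main}
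Let $N\ge1$ and $U\ge0$ satisfy \eqref{bind}. There is a constant $C$, and for every $\epsilon>0$ there are $\alpha_\epsilon$ and $C_\epsilon$, such that for $\alpha\geq\alpha_\epsilon$ and all $P\in\R^3$
\begin{equation}\label{all}
(1-\epsilon)\min\Big\{\frac{P^2}{2\lambda^4m_+},1\Big\}\le E_\alpha(P)-E_\alpha(0)\le\min\Big\{\frac{CP^2}{\lambda^4},1\Big\},
\end{equation}
and
\begin{equation}\label{fast}
E_\alpha(P)-E_\alpha(0)\le(1+\epsilon)\frac{P^2}{2\lambda^4m_-}\qquad\text{if }|P|\ge C_\epsilon\alpha .
\end{equation}
In particular, $m_{\rm eff}(\alpha)$ lies between two positive multiples of $\alpha^4$ for large $\alpha$.
\end{theorem}

The parabola reaches the phonon energy $1$ at $|P|\sim\alpha^2$, so \eqref{fast} omits only a vanishing fraction of its range. The second theorem addresses that fraction.

\begin{theorem}\label{slow}
Assume \eqref{bind}, let $\epsilon>0$, and let $\alpha$ be sufficiently large.

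(a) If every minimizing density is symmetric under inversion in some point, then $E_\alpha(P)-E_\alpha(0)\le(1+\epsilon)P^2/(2\lambda^4\mu_-)$ for all $P$.

(b) If $N=2$, then $m_{\rm eff}(\alpha)\le(1+\epsilon)\lambda^4\mu_+$. No symmetry is assumed here.
\end{theorem}

The two theorems immediately give the following.

\begin{corollary}\label{cor}
Assume \eqref{bind}.

(a) Suppose the minimizing density $\rho$ is unique up to translations, and hence radial. By \cite{FLS} this holds for $N=2$ and $U<U_s$. Then, uniformly in $P$ as $\alpha\to\infty$,
\begin{equation}\label{lp}
E_\alpha(P)-E_\alpha(0)=(1+o(1))\min\Big\{\frac{P^2}{2\lambda^4m},1\Big\},
\end{equation}
and $\lambda^{-4}m_{\rm eff}(\alpha)\to m=\frac{4\pi}3\int\rho^2$.

(b) Suppose only that $\rho$ is unique up to isometries of $\R^3$. Then \eqref{lp} holds as $\alpha\to\infty$ and $|P|/\alpha\to\infty$. If, moreover, $N=2$ and $\rho$ has a center of inversion, then $\lambda^{-4}m_{\rm eff}(\alpha)\to\mu$.
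\end{corollary}

Part (b) covers both the one-center and the symmetric two-center bipolaron. Since $\mu<m$ unless $M$ is scalar, a bipolaron with a non-scalar mass tensor would be strictly lighter at rest than in fast motion. For $N=1$, part (a) gives a short new proof of the known Landau--Pekar formula, though without the error rates of \cite{BS,Br}.

We do not decide whether the minimizer is unique, or spherical, for $U\geq1$. That problem from \cite{FLS} is still \emph{open}, and therefore we cannot assert that $m_-=m_+$ in that range.

The proofs come in two parts. Part A derives both theorems from two a priori estimates on states of low energy, and Part B proves these estimates. The appendices supply proofs of two essentially known lemmas.

\section{Proof of Theorems \ref{main} and \ref{slow}. Part A}

\subsection{Some preparations}

\emph{Step 1.} Let $h=\lambda^{-2}\le1$. Constants may depend on $N$ and $U$, but never on $h$. By a dilation, $\lambda^{-2}H_\alpha$ is unitarily equivalent to
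$$
H=-\Delta+UW+\cN-\sum_j\big(a(v_{x_j})+a^*(v_{x_j})\big),\qquad\cN=\int a_k^*a_k\,dk,
$$
where $[a_k,a_q^*]=h\,\delta(k-q)$ and $a(f)=\int\overline{\hat f(k)}\,a_k\,dk$. Here $\hat v(k)=(2\pi|k|)^{-1}$ and $v_y=\tau_yv$, with $\tau_yf=f(\cdot-y)$. The total momentum is
$$
\cP=-i\sum_j\nabla_j+\cP_f,\qquad\cP_f=h^{-1}\int k\,a_k^*a_k\,dk,
$$
and the lowest energy at momentum $p$ is $E(p)=\lambda^{-2}E_\alpha(\lambda p)$. In these units $\min\{P^2/(2\lambda^4m),1\}$ becomes $\min\{h^2p^2/(2m),h\}$.

Let $B=1-\Delta+\cN$, and define $v^K$ and $H^K$ by restricting $\hat v$ to $|k|\le K$. The operator $H$ is defined as a form on the form domain of $B$, and
\begin{equation}\label{form}
\tfrac12B-C\le H\le CB,\qquad\pm(H-H^K)\le CK^{-1/4}B .
\end{equation}
Such bounds go back to \cite{LY}; we recall a proof in Subsection \ref{sec:uv}. The next lemma is proved in Appendix \ref{app:E}.

\begin{lemma}\label{basic}
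The function $E$ is continuous and radial, and $\inf\operatorname{spec}H=E(0)\le E(p)\le E(0)+h$.
\end{lemma}

We put $\Lambda=H-E(0)\geq0$. By \eqref{form}, $C^{-1}B\le\Lambda+1\le CB$. In place of ground states we use the spectral subspaces
$$
\cH(p,t)=\ran\,1(|\cP-p|\le t)\,1(H\le E(p)+t),\qquad t>0 .
$$
They are non-trivial because $E$ is continuous.

\emph{Step 2.} We write $\|\cdot\|_2$ for the norm of $L^2(\R^3)$. For real $f\in L^2(\R^3)$ let
$$
\cE[\psi,f]=\Big(\psi,\Big(-\Delta+UW-2\sum_j(v*f)(x_j)+\|f\|_2^2\Big)\psi\Big).
$$
This is the energy of $\psi$ times a coherent state. With $\phi_\psi=v*\rho_\psi$ we have $\|\phi_\psi\|_2^2=D[\rho_\psi,\rho_\psi]$ and, for normalized $\psi$,
\begin{equation}\label{square}
\cE[\psi,f]=\cE_U[\psi]+\|f-\phi_\psi\|_2^2 .
\end{equation}
In particular $E(0)\le e_N$. We need the following result of Lewin \cite{Lw}; Appendix \ref{app:comp} gives a proof in our setting.

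\begin{lemma}\label{comp}
Under \eqref{bind}, every minimizing sequence for $e_N$ has a subsequence that converges in $H^1$, after translations, to a minimizer. The densities converge in $L^1\cap L^2$.
\end{lemma}

Hence $\cM=\{\phi_\psi:\psi\text{ a minimizer}\}$ is compact in $H^1(\R^3)$ modulo translations. For $\phi\in\cM$ the matrix \eqref{tensor} is $M(\phi)_{lm}=2(\partial_l\phi,\partial_m\phi)$. It is bounded and positive definite, uniformly on $\cM$.

Next we give each $\phi\in\cM$ a center. Fix an even function $0\le\eta\in C_c^\infty(\R^3)$, $\eta\not\equiv0$, and let $u(z)=(\tau_z\eta,\phi)$. This function is positive, since $v$ is a positive multiple of $|z|^{-2}$. By compactness there are $c_0,r_0>0$ such that, for all $\phi\in\cM$, we have $\max u\ge2c_0$ and the set $\{u\ge c_0/2\}$ has diameter at most $r_0$. Take a smooth $T\ge0$ that vanishes exactly on $(-\infty,c_0]$ and put
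\begin{equation}\label{center}
Z(\phi)=\frac{\int z\,T(u(z))\,dz}{\int T(u(z))\,dz}\,.
\end{equation}
The denominator is bounded away from zero, and $Z(\tau_y\phi)=Z(\phi)+y$. The set $\cM_0=\{\phi\in\cM:Z(\phi)=0\}$ is compact in $H^1$. Under the hypothesis of Theorem \ref{slow}(a) its elements are even.

\emph{Step 3.} We realize Fock space as $L^2(\mathcal S'(\R^3),\gamma)$, where $\gamma$ is the centered Gaussian measure for which $\xi(f)$ has variance $h\|f\|_2^2/4$. For real $f$,
$$
a(f)+a^*(f)=2\xi(f),\qquad a(f)=\tfrac h2\,(f,\sD\,\cdot\,),
$$
where $\sD$ is the gradient with respect to shifts of $\xi$ by elements of $L^2(\R^3)$. States are now functions $\Psi(x,\xi)$, $x\in\R^{3N}$, and $a\Psi=\frac h2\sD\Psi$ is a function with values in $L^2(\R^3)$. We write $\|\cdot\|$ for the $L^2(dx\,d\gamma)$ norm of scalar or vector valued functions, so that $(\Psi,\cN\Psi)=\|a\Psi\|^2$. In the expression $\nabla a\Psi$ the gradient acts within $L^2(\R^3)$. We abbreviate $\la F\ra=\int F|\Psi|^2dx\,d\gamma$.

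The momentum $\cP$ generates the translations $(x_j,\xi)\mapsto(x_j+y,\tau_y\xi)$. Complex conjugation commutes with $H$ and reverses $\cP$, so $\cH(0,t)$ contains real unit vectors.

We call a measurable $F$ \emph{Lipschitz} if $|F(x',\xi+f)-F(x,\xi)|\le L(|x'-x|+\|f\|_2)$ for real $f\in L^2$. Then $\nabla_xF$ and $\sD F$ exist almost everywhere, are bounded, and obey the usual product and chain rules \cite[Ch.~5]{Bo}. If the inequality holds with $\|f\|_{H^{-1}}$ in place of $\|f\|_2$, then $\|\sD F\|_{H^1}\le L$. Let
$$
\Gamma(F)=|\nabla_xF|^2+\tfrac{h^2}4\|\sD F\|_2^2 .
$$
By \eqref{form} the interaction is a form limit of multiplication operators, so its expectation is a linear functional of $|\Psi|^2$. This gives the localization formula
\begin{equation}\label{ims}
\sum_i\big(\chi_ie^{iS_i}\Psi,\Lambda\,\chi_ie^{iS_i}\Psi\big)=(\Psi,\Lambda\Psi)+\sum_i\big\la\Gamma(\chi_i)+\chi_i^2\,\Gamma(S_i)\big\ra
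\end{equation}
for real $\Psi$ and real Lipschitz functions $\chi_i,S_i$ with $\sum_i\chi_i^2=1$.

\subsection{Two a priori estimates}

Fix a finite set $\cG$ of real $C_c^\infty$ functions containing $\eta$. Let $\bar x=N^{-1}\sum_jx_j$ and $w(t)=\min\{1,(2-t)_+\}$. For $\phi\in\cM$ we define
$$
d_\phi(x,\xi)=h|\bar x-Z(\phi)|+\max_{g\in\cG}\,\sup_{z\in\R^3}\,w(h|z-\bar x|)\min\big\{1,|(\xi-\phi)(\tau_zg)|\big\},
$$
and $d=\inf_{\phi\in\cM}d_\phi$. If $d$ is small, the smeared field looks like a single minimizing cloud throughout the ball of radius $1/h$ about $\bar x$. The function $d$ is measurable and translation invariant, and
\begin{equation}\label{dlip}
|d(x',\xi+f)-d(x,\xi)|\le2h|x'-x|+C_\cG\|f\|_{H^{-1}} .
\end{equation}
Thus $\Gamma(d)=O(h^2)$. This is the reason for using such a large ball.

\begin{proposition}\label{conc}
Let $h\to0$ along a sequence, and let $\Psi=\Psi_h$ be unit vectors with $(\Psi,\Lambda\Psi)\to0$. Then there are measurable maps $\phi=\phi_h(x,\xi)\in\cM$ such that
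$$
\la\min\{1,d_\phi\}^2\ra+\|a\Psi-\phi\Psi\|^2\to0 .
$$
\end{proposition}

\begin{proposition}\label{uv}
If $0<\epsilon<1$ and $\Psi\in\ran1(\Lambda\le(1-\epsilon)h)$ is a unit vector, then
$$
\int_{\R^3}|k|^{5/2}\|a_k\Psi\|^2\,dk\le C\epsilon^{-2}.
$$
\end{proposition}

We prove these in Part B. Here we draw two consequences.

First, for every $\delta>0$, all small $h$ and all real unit vectors $\Psi$ with $(\Psi,\Lambda\Psi)\le h^4$,
\begin{equation}\label{tail}
\la1_{\{d\ge\delta\}}\ra\le C_{\cG,\delta}\,h^4 .
\end{equation}
Indeed, fix $s>0$. Proposition \ref{conc} implies, by contradiction, that there is a $c>0$ such that $(\Phi,\Lambda\Phi)\ge c\|\Phi\|^2$ for all small $h$ and all $\Phi$ vanishing on $\{d<s\}$. Apply \eqref{ims} with $S_i=0$ and two functions of $d$ that switch between $0$ and $1$ on $[s,2s]$. Since $\Lambda\geq0$, we get
$$
c\,\la1_{\{d\ge2s\}}\ra\le(\Psi,\Lambda\Psi)+C_{\cG,s}\,h^2\la1_{\{d\ge s\}}\ra .
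$$
Using this with $s=\delta/4$ and then with $s=\delta/2$ gives \eqref{tail}.

Second, let $\Psi$ be as in Proposition \ref{uv} with $\epsilon$ fixed, and let $\phi$ be the map from Proposition \ref{conc}. The parts of $\nabla a\Psi$ and of $\Psi\nabla\phi$ with $|k|>K$ are small for large $K$, uniformly in $h$. For the former this is Proposition \ref{uv}, and for the latter it is the compactness of $\cM_0$ in $H^1$. Hence $\|\nabla a\Psi-\Psi\nabla\phi\|\to0$. For uniformly bounded $\R^3$-valued functions $b(x,\xi)$ it follows that
\begin{equation}\label{moment}
\|(b\cdot\nabla)a\Psi\|^2=\tfrac12\la b\cdot M(\phi)b\ra+o(1).
\end{equation}
Here and below $o(1)$ refers to $h\to0$. It is uniform in $\Psi$, because Proposition \ref{conc} applies to arbitrary sequences.

\subsection{Position and shape of the cloud}\label{sec:coord}

We now read off the position and the shape of the cloud from the field. The device of taking a rough center and correcting it so as to optimize its gradient is due to Brooks \cite{Br}. His center is a function of the phonon positions. Ours is a function of $\xi$, and so commutes with the interaction.

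Fix a small $\kappa>0$. The constants in $O(\kappa)$ and $C\kappa$ below do not depend on $\kappa$. Since $\cM_0$ is compact, there are finitely many real $g_l\in C_c^\infty$ and a $\sigma>0$ such that the map $s(\phi)=((g_l,\phi))_l$ satisfies
\begin{equation}\label{sep}
|s(\phi)-s(\phi')|\le2\sigma\ \Longrightarrow\ \|\phi-\phi'\|_{H^1}\le\kappa\qquad(\phi,\phi'\in\cM_0).
\end{equation}
Choose finitely many $\phi_i\in\cM_0$ and smooth functions $\vartheta_i$, supported within distance $\sigma$ of $s(\phi_i)$, with $\sum_i\vartheta_i^2=1$ near $s(\cM_0)$. Let $M_i=M(\phi_i)$. Choose real $\eta_i\in C_c^\infty$ with $\|\eta_i-\phi_i\|_{H^1}\le\kappa$, even if $\phi_i$ is even. Let $\cG$ consist of $\eta$, the $g_l$, the $\eta_i$, and their derivatives up to order two.

Let $\delta>0$ and $h$ be small. On the set $\{d<3\delta\}$ we define $Z(x,\xi)$ by \eqref{center}, with $u(z)=\xi(\tau_z\eta)$ and with both integrals restricted to $|z-\bar x|<1/h$. We also put
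$$
\theta_i=\vartheta_i\big((\xi(\tau_Zg_l))_l\big),\qquad Y_i=-2M_i^{-1}\,\xi(\tau_Z\nabla\eta_i).
$$
Suppose $d_\phi(x,\xi)<3\delta$. Then the integrands in \eqref{center} vanish unless $|z-Z(\phi)|\le r_0$, and this ball lies well inside the domain of integration. Therefore $Z$, $\theta_i$ and $Y_i$ are locally independent of $x$. Under translation by $y$ the function $Z$ increases by $y$, while $\theta_i$ and $Y_i$ are invariant. Their gradients are computed from
\begin{equation}\label{grad}
\sD Z=\frac{\int(z-Z)\,T'(u(z))\,\tau_z\eta\,dz}{\int T(u(z))\,dz}\,,\qquad
\sD\big[\xi(\tau_Zg)\big]=\tau_Zg-\xi(\tau_Z\nabla g)\cdot\sD Z .
\end{equation}
These formulas involve $\xi$ only through quantities controlled by $d_\phi$. Hence $Z,\theta_i,Y_i$ differ from their values at $\xi=\phi$ by at most $C_\kappa\delta$, and so do their gradients, in the $H^1$ norm.

We fix $\delta=\delta(\kappa)$ so small that $\sum_i\theta_i^2=1$ on $\{d<3\delta\}$ and that all errors $C_\kappa\delta$ in this subsection are below $\min\{\kappa,\sigma\}$. We claim that if $d_\phi<3\delta$ and $\theta_i\ne0$, then
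\begin{equation}\label{opt}
M_i=M(\phi)+O(\kappa),\qquad\sD(Z+Y_i)=-2M(\phi)^{-1}\nabla\phi+O(\kappa)\quad\text{in }L^2 .
\end{equation}
By translation we may assume $\phi\in\cM_0$. Then \eqref{sep} gives $\|\phi-\phi_i\|_{H^1}\le\kappa$, which is the first claim. It also gives
$$
(\partial_l\partial_m\eta_i,\phi)=-(\partial_l\eta_i,\partial_m\phi)=-\tfrac12(M_i)_{lm}+O(\kappa).
$$
Since $\sD Z$ is bounded independently of $\kappa$, \eqref{grad} yields $\sD Y_i=-2M_i^{-1}\nabla\eta_i-\sD Z+O(\kappa)$. This is the second claim.

If the elements of $\cM_0$ are even, every $Y_i$ vanishes at $\xi=\phi$ by parity, so $|Y_i|\le C_\kappa\delta$. The terms $Y_i\,\sD\theta_i^2$ are then negligible, and $Y=\sum_i\theta_i^2Y_i$ satisfies
\begin{equation}\label{opteven}
\sD(Z+Y)=-2M(\phi)^{-1}\nabla\phi+O(\kappa)\qquad\text{whenever }d_\phi<3\delta .
\end{equation}

Finally, let $\chi$ and $\bar\chi$ be smooth functions of $d$ with $\chi^2+\bar\chi^2=1$, $0\le\chi\le1$, $\chi=1$ for $d\le\delta$, and $\chi=0$ for $d\ge2\delta$. For $\tilde Y$ equal to $0$, $Y_i$ or $Y$ we put
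$$
X[\tilde Y]=\bar x+\chi\,(Z+\tilde Y-\bar x).
$$
This function is defined everywhere, is Lipschitz, and increases by $y$ under translation by $y$. On $\{d<3\delta\}$ we have $|Z+\tilde Y-\bar x|\le C_\kappa/h$. So, by \eqref{dlip}, for every unit vector $\omega$,
\begin{equation}\label{gammaX}
\Gamma(\omega\cdot X[\tilde Y])\le\tfrac{h^2}4\|\omega\cdot\sD(Z+\tilde Y)\|_2^2\,1_{\{d<\delta\}}+C_\kappa1_{\{d\ge\delta\}} .
\end{equation}

\subsection{Upper bounds on the energy}

Let $\Psi\in\cH(0,t)$ be a real unit vector, with $t\le h^4$. Let $\chi_i$ be translation invariant Lipschitz functions with $\sum_i\chi_i^2=1$, let $\omega_i$ be unit vectors, and let each $X_i$ be one of the functions $X[\tilde Y]$. The momentum of $\chi_ie^{i|p|\omega_i\cdot X_i}\Psi$ lies within $t$ of $|p|\omega_i$. Since $E$ is radial and continuous, \eqref{ims} gives
\begin{equation}\label{master}
E(p)-E(0)\le\sum_i\big\la\Gamma(\chi_i)+p^2\chi_i^2\,\Gamma(\omega_i\cdot X_i)\big\ra+r(t),
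\end{equation}
where $r(t)\to0$ as $t\to0$ with $h$ and $p$ fixed. We use this in three ways, each time letting $t\to0$ at the end. By \eqref{tail}, the last term in \eqref{gammaX} always contributes at most $C_\kappa h^4p^2$.

First take the trivial partition and $X[0]$, for one fixed $\kappa$. This gives $E(p)-E(0)\le Ch^2p^2$. Together with Lemma \ref{basic} it proves the upper bound in \eqref{all}.

Next take the partition consisting of the functions $\chi\theta_i$ and $\bar\chi$. On the piece $\chi\theta_i$ use $X[Y_i]$, and let $\omega_i$ be an eigenvector of $M_i$ for its largest eigenvalue. On the piece $\bar\chi$ use $X[0]$ and any direction. We have $\|2\omega\cdot M(\phi)^{-1}\nabla\phi\|_2^2=2\,\omega\cdot M(\phi)^{-1}\omega$, so \eqref{opt} gives
$$
E(p)-E(0)\le C_\kappa h^2+\frac{h^2p^2}2\Big(\frac1{m_-}+C\kappa+C_\kappa h^2\Big).
$$
Choosing $\kappa$ small, and then $|p|$ large and $h$ small, we obtain \eqref{fast}.

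Last, under the hypothesis of Theorem \ref{slow}(a), take the trivial partition and $X[Y]$, and average \eqref{master} over three orthogonal directions. By \eqref{opteven},
$$
E(p)-E(0)\le\frac{h^2p^2}2\Big(\frac1{\mu_-}+C\kappa+C_\kappa h^2\Big).
$$
This proves Theorem \ref{slow}(a).

\subsection{Lower bounds on the energy}

The lower bounds rest on the following inequality, which holds at every coupling. It is a quantitative form of the positivity argument of Gross \cite{Gr} for $E(p)\ge E(0)$, and plays the role that Thomson's principle plays for reversible diffusions.

\begin{lemma}\label{current}
Let $\Psi$ be a unit vector in the form domain of $H$ and in the domain of $\cP$, with $\|\nabla a\Psi\|<\infty$. Let $b$ be an $\R^3$-valued Lipschitz function with $|b|\le L$ and $\|\sD b\|_{H^1}\le L$. Then
$$
\Big|\re\sum_{l=1}^3(b_l\Psi,\cP_l\Psi)\Big|\le(\Psi,\Lambda\Psi)^{1/2}\Big(\frac2h\|(b\cdot\nabla)a\Psi\|+CL\Big).
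$$
\end{lemma}

\begin{proof}
Let $R=|\Psi|$. The derivatives of $\Psi$ vanish almost everywhere on $\{R=0\}$. Elsewhere we write
$$
\frac{\overline\Psi}R\nabla_x\Psi=\nabla_xR+iJ,\qquad\frac{\overline\Psi}R\,a\Psi=aR+iI,
$$
with $J$ and $I$ real. The potential terms depend only on $R$, and $\Lambda\ge0$. Hence
\begin{equation}\label{dia}
(\Psi,\Lambda\Psi)=(R,\Lambda R)+\|J\|^2+\|I\|^2\ge\|J\|^2+\|I\|^2 .
\end{equation}
The electron momenta contribute $\int R\sum_jb\cdot J_j\,dx\,d\gamma$ to the quantity in question. This is at most $\sqrt NL\|J\|$ in absolute value.

The field momentum contributes $h^{-1}\sum_l\im(a(b_l\Psi),\partial_la\Psi)$, where $a(b_l\Psi)=b_l\,a\Psi+\frac h2\Psi\,\sD b_l$. For almost every $(x,\xi)$, the imaginary part of the inner product in $L^2(\R^3)$ equals
$$
b_l\big[(aR,\partial_lI)-(I,\partial_laR)\big]+\tfrac h2R\,(\sD b_l,\partial_lI)
=-\big(I,\ 2b_l\,\partial_laR+\tfrac h2R\,\partial_l\sD b_l\big).
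$$
Moreover $\|(b\cdot\nabla)aR\|_2\le\|(b\cdot\nabla)a\Psi\|_2$ pointwise. The Schwarz inequality and \eqref{dia} complete the proof.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
It suffices to consider $p\neq0$ with $E(p)-E(0)\le(1-\epsilon)h$. Take a unit vector $\Psi\in\cH(p,t)$ with $t\le\epsilon h/2$, so that Proposition \ref{uv} applies with $\epsilon/2$. Lemma \ref{current} with $b=p/|p|$ and \eqref{moment} give
$$
|p|-t\le\big(E(p)-E(0)+t\big)^{1/2}\,h^{-1}\big(\sqrt{2m_+}+o(1)\big),
$$
uniformly in $p$ and $t$. Letting $t\to0$ yields the lower bound in \eqref{all}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{slow}(b)]
Here we let $b$ depend on the shape of the cloud. In the notation of Subsection \ref{sec:coord}, put $A=\chi\sum_i\theta_i^2M_i^{-1}$. This non-negative matrix is translation invariant and bounded independently of $\kappa$, and $\|\sD A\|_{H^1}\le C_\kappa$. By \eqref{opt}, $A=M(\phi)^{-1}+O(\kappa)$ where $d_\phi<\delta$.

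Fix a small $h$ and let $p=|p|\omega$ tend to zero. Take a unit vector $\Psi\in\cH(p,|p|^3)$ and $b=A\omega$. Write $\beta=\la\omega\cdot A\omega\ra$. By Proposition \ref{conc} and \eqref{moment}, $\beta$ is bounded away from zero and
$$
\|(b\cdot\nabla)a\Psi\|^2\le\tfrac12\beta+C\kappa+o(1).
$$
The left side in Lemma \ref{current} is at least $\beta|p|-C|p|^3$. Consequently
\begin{equation}\label{dir}
E(p)-E(0)\ge\frac{h^2p^2}2\big(\la\omega\cdot A\omega\ra-C\kappa-o(1)\big)-C|p|^3 .
\end{equation}

We claim that rotating $\Psi$ changes the matrix $\la A\ra$ by an amount that vanishes as $p\to0$. We use the fibers $H(q)$ of Appendix \ref{app:E} and the following result of Miyao and Spohn \cite[Thms.~2.3 and 2.6]{MS}: \emph{if $N=2$, $e_2<2e_1$ and $\alpha$ is large, then $E(0)$ lies strictly below the essential spectrum of $H(0)$.}

Thus the ground state space $\mathcal V$ of $H(0)$ is finite-dimensional. It is closed under complex conjugation and under $\Phi\mapsto|\Phi|$. So it has a basis of normalized non-negative functions with disjoint supports, and this basis is unique up to order. The group $SO(3)$ permutes the basis and is connected, so it acts trivially on $\mathcal V$.

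As $p\to0$, the fibers $\Psi_q$ of $\Psi$ satisfy $\int(\Psi_q,(H(0)-E(0))\Psi_q)\,dq\to0$, because $H(0)\le H(q)+C|q|(H(q)+C)$ for $|q|\le1$. By the gap, $\int\operatorname{dist}(\Psi_q,\mathcal V)^2dq\to0$. Since $A$ acts in every fiber as the same bounded multiplication operator, the claim follows.

Now apply \eqref{dir} to three rotated copies of $\Psi$ with orthogonal directions $\omega$, and average. Since $\frac13\la\tr A\ra\ge\mu_+^{-1}-C\kappa-o(1)$, we find
$$
\liminf_{p\to0}\frac{E(p)-E(0)}{p^2}\ge\frac{h^2}2\Big(\frac1{\mu_+}-C\kappa-o(1)\Big).
$$
As $\kappa$ is arbitrary, this is the assertion.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{slow}. Part B}

\subsection{Proof of Proposition \ref{conc}}

We reduce to finitely many modes in the manner of Lieb and Thomas \cite{LT}, but keep the positive remainder terms. In this subsection constants may depend on $\cG$.

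\emph{Step 1.} We have $(\Psi,H\Psi)\le e_N+o(1)$ and $(\Psi,B\Psi)\le C$. Fix $0<\epsilon<1$ and choose $K$ with $H\ge H^K-\epsilon B$. Choose a partition $\sum_n\zeta_n(x)^2=1$ of $\R^{3N}$ with $\sum_n|\nabla\zeta_n|^2\le\epsilon$ and with supports of diameter at most $\ell=\ell(\epsilon)$. Put $\Psi_n=\zeta_n\Psi$.

The map $x\mapsto V_x=\sum_jv^K_{x_j}\in L^2(\R^3)$ is Lipschitz. Let $\Pi_n$ be the projection onto the span of an $\epsilon$-net in $\{V_x:x\in\operatorname{supp}\zeta_n\}$. We can arrange that its rank $r_n$ is bounded independently of $n$ and $h$. Let $\xi_n=\sum_m\xi(f_m)f_m$, where $(f_m)$ is a real orthonormal basis of $\ran\Pi_n$.

The commutation relations give
$$
\|a\Psi_n\|^2=\|\xi_n\Psi_n\|^2+\|(a-\xi_n)\Psi_n\|^2-\tfrac12hr_n\|\Psi_n\|^2 .
$$
Since $\hat\xi_n$ is supported in $|k|\le K$, we have $\xi(\Pi_nV_x)=\sum_j(v*\xi_n)(x_j)$. The rest of the interaction, $2\xi((1-\Pi_n)V_x)$, has expectation at most $2\epsilon\|\Psi_n\|\|a\Psi_n\|$ in absolute value. Summing over $n$ with the IMS formula, we obtain
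\begin{equation}\label{rem}
\sum_n\int\Big(\cE[\Psi_n(\cdot,\xi),\xi_n]-e_N\|\Psi_n(\cdot,\xi)\|_{L^2(dx)}^2\Big)d\gamma+\sum_n\|(a-\xi_n)\Psi_n\|^2\le C\epsilon+o(1).
\end{equation}
All terms on the left are non-negative.

\emph{Step 2.} For every $\beta>0$ there is a $C_\beta$ with the following property. For every normalized $\psi\in H^1$ and real $f\in L^2$ there is a $\phi\in\cM$ such that
\begin{equation}\label{stab}
\|f-\phi\|_2^2+\int_{|\bar x-Z(\phi)|>C_\beta}|\psi|^2dx\le\beta+C_\beta\big(\cE[\psi,f]-e_N\big).
\end{equation}
If $\cE_U[\psi]-e_N$ is below a threshold depending on $\beta$, this follows from Lemma \ref{comp} and \eqref{square}. Otherwise any $\phi\in\cM$ will do, by \eqref{square} and the bound $\|\phi_\psi\|_2^2\le C(1+\cE_U[\psi]-e_N)$. The latter follows from $D[\rho_\psi,\rho_\psi]\le C\|\nabla\psi\|$.

\emph{Step 3.} We show that the remaining modes are small on the whole large ball. Let $\Omega_n$ be a ball of radius $2/h+\ell$ containing all $z$ with $|z-\bar x|\le2/h$ for some $x\in\operatorname{supp}\zeta_n$. Put
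$$
G_n(\xi)=\min\Big\{1,\ \max_{g\in\cG}\sup_{z\in\Omega_n}\big|\xi((1-\Pi_n)\tau_zg)\big|\Big\}.
$$
Under $\gamma$, the function $z\mapsto\xi((1-\Pi_n)\tau_zg)$ and its gradient are Gaussian with variance at most $Ch$. The embedding $W^{1,8}\subset L^\infty$ therefore gives $\int G_n^8\,d\gamma\le C|\Omega_n|h^4\le Ch$ for $h\le1/\ell$.

To pass from $\gamma$ to $|\Psi_n|^2\gamma$ we use the standard covariance formula for the Ornstein--Uhlenbeck semigroup $S_t=e^{-t\cN/h}$,
$$
\int\Big(G-\int G\,d\gamma\Big)F\,d\gamma=\frac h4\int_0^\infty e^{-t}\int(S_t\sD G,\sD F)\,d\gamma\,dt .
$$
For bounded Lipschitz $G$ it extends by truncation to $F=|\Psi_n(x,\cdot)|^2$. The gradient $\sD G_n$ has norm at most $C$ and takes values in $\ran(1-\Pi_n)$, and the same is then true of $S_t\sD G_n$. Hence
$$
(\Psi_n,G_n\Psi_n)\le Ch^{1/8}\|\Psi_n\|^2+C\|\Psi_n\|\,\|(1-\Pi_n)a\Psi_n\| .
$$
Since $(1-\Pi_n)a\Psi_n=(1-\Pi_n)(a-\xi_n)\Psi_n$, \eqref{rem} gives
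\begin{equation}\label{noise}
\sum_n(\Psi_n,G_n\Psi_n)\le C\sqrt\epsilon+o(1).
\end{equation}

\emph{Step 4.} Consider the function
$$
\Delta_\Psi(x,\xi)=\inf_{\phi\in\cM}\Big(\min\{1,d_\phi\}^2|\Psi|^2+\|a\Psi-\phi\Psi\|_2^2\Big).
$$
As $\zeta_n$ depends only on $x$, we have $\Delta_\Psi=\sum_n\Delta_{\Psi_n}$. For each $n$ and $\xi$ we bound $\Delta_{\Psi_n}$ by inserting the $\phi$ that \eqref{stab} assigns to $f=\xi_n$ and to the normalization of $\Psi_n(\cdot,\xi)$. On the support of $\zeta_n$,
\begin{gather*}
\min\{1,d_\phi\}\le1_{\{|\bar x-Z(\phi)|>C_\beta\}}+hC_\beta+C\|\xi_n-\phi\|_2+G_n,\\
\|a\Psi_n-\phi\Psi_n\|_2\le\|(a-\xi_n)\Psi_n\|_2+\|\xi_n-\phi\|_2|\Psi_n| .
\end{gather*}
Thus \eqref{rem}, \eqref{stab} and \eqref{noise} give
$$
\limsup_{h\to0}\int\Delta_\Psi\,dx\,d\gamma\le C\big(\beta+C_\beta\epsilon+\sqrt\epsilon\big).
$$
Letting $\epsilon\to0$ and then $\beta\to0$ shows that the limit is zero. The infimum defining $\Delta_\Psi$ may be taken over a countable dense subset of $\cM$. We can therefore choose $\phi_h(x,\xi)$ measurably so that the infimum is attained up to $h|\Psi|^2$. This proves Proposition \ref{conc}.\qed

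\subsection{A resolvent estimate}\label{sec:uv}

Write $p_j=-i\nabla_j$ and $[k]=(1+k^2)^{1/2}$. Let $u(p)$ denote the Fourier transform of a state $u$ in the variable $x_j$. As in Frank and Schlein \cite{FS}, the Schwarz inequality gives
\begin{equation}\label{cs}
\big\|(a(v_{x_j})u)(p)\big\|^2\le Q_s(p)\int[p-q]^{2s}\,\|(a_qu)(p-q)\|^2dq,
\end{equation}
where $Q_s(p)=\int\hat v(q)^2[p-q]^{-2s}dq$. The function $Q_{3/4}$ is bounded, and $Q_{7/4}(p)\le C[p]^{-2}$. Since $a_q$ changes $\cN$ by $h\le1$, it follows that for $|t|\le1$
\begin{equation}\label{abound}
\|(\cN+1)^ta(v_{x_j})u\|\le C\big\|[p_j]^{3/4}(\cN+1)^{t+1/2}u\big\| .
\end{equation}
With $t=-1/2$, this and Hardy's inequality give the first pair of bounds in \eqref{form}. The bound on $H-H^K$ follows in the same way, because the part of $Q_1$ coming from $|q|>K$ is at most $CK^{-1/2}$.

\begin{lemma}\label{res}
For every $\Phi$ in the form domain,
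$$
\int[k]^{1/2}\big\|(\Lambda+1)^{-1}e^{-ik\cdot x_1}\Phi\big\|^2dk\le C\|B^{1/2}\Phi\|^2 .
$$
\end{lemma}

\begin{proof}
Let $u_k=B^{-1}e^{-ik\cdot x_1}\Phi$. The operators $(\Lambda+1)^{-1}B^{1/2}$ and $B^{-1/2}W$ are bounded, so the resolvent identity gives
$$
\|(\Lambda+1)^{-1}e^{-ik\cdot x_1}\Phi\|\le C\|u_k\|+C\sum_j\Big(\|B^{-1/2}a^*(v_{x_j})u_k\|+\|B^{-1/2}a(v_{x_j})u_k\|\Big).
$$
We have $B^{1/2}\ge[p_j]^{3/4}(\cN+1)^{1/8}$. By the adjoint of \eqref{abound} with $t=-3/8$, the creation terms are at most $C\|(\cN+1)^{3/8}u_k\|$. By \eqref{abound} with $t=-1/2$, the annihilation terms with $j\ne1$ are at most $C\|[p_j]^{3/4}u_k\|$.

Let $F$ be $(\cN+1)^{3/8}$ or $[p_j]^{3/4}$ with $j\ne1$. Taking the Fourier transform in $x_1$, we have $\|(Fu_k)(p)\|\le[p]^{-2}\|(F\Phi)(p+k)\|$. Since $[k]\le2[p][p+k]$,
$$
\int[k]^{1/2}\|Fu_k\|^2dk\le C\int[p]^{-7/2}dp\ \big\|[p_1]^{1/4}F\Phi\big\|^2\le C\|B^{1/2}\Phi\|^2 .
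$$
This also takes care of the term $\|u_k\|$.

There remains the annihilation term with $j=1$. Put $\tilde\Phi=(\cN+1)^{-1/8}\Phi$. Using \eqref{cs} with $s=7/4$,
\begin{align*}
\|B^{-1/2}a(v_{x_1})u_k\|^2&\le C\big\|[p_1]^{-3/4}a(v_{x_1})(\cN+1)^{-1/8}u_k\big\|^2\\
&\le C\iint[p]^{-7/2}[p-q]^{-1/2}\big\|(a_q\tilde\Phi)(p-q+k)\big\|^2dq\,dp .
\end{align*}
We multiply by $[k]^{1/2}\le C[p-q]^{1/2}[p-q+k]^{1/2}$ and integrate over $k$, then $q$, then $p$. The result is at most $C\|[p_1]^{1/4}\cN^{1/2}\tilde\Phi\|^2\le C\|B^{1/2}\Phi\|^2$.
\end{proof}

\subsection{Proof of Proposition \ref{uv}}

Let $\varrho_k=\sum_je^{-ik\cdot x_j}$. For large $c$ and $\Phi$ in the domain of $\cN^{1/2}$, the pull-through formula states that for almost every $k$
\begin{equation}\label{pull}
a_k(H+c)^{-1}\Phi=(H+c+h)^{-1}\big(a_k\Phi+h\,\hat v(k)\varrho_k(H+c)^{-1}\Phi\big).
\end{equation}
For $H^K$ this follows from the commutation relations. It persists as $K\to\infty$, since by \eqref{form} the resolvents converge in norm as maps into the form domain.

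For $\Psi$ in a bounded spectral subspace of $H$, \eqref{pull} says that
$$
a_k\Psi=(\Lambda+h)^{-1}\big(h\,\hat v(k)\varrho_k\Psi+a_k\Lambda\Psi\big).
$$
Under the hypothesis of the proposition, $\|B^{1/2}\Lambda^n\Psi\|\le C(1-\epsilon)^nh^n$. We may therefore iterate. The remainder after $n$ steps has norm at most $C(1-\epsilon)^n$ in $L^2(dk)$, and so
$$
a_k\Psi=\hat v(k)\sum_{n\ge0}h(\Lambda+h)^{-n-1}\varrho_k\Lambda^n\Psi .
$$
Now $h(t+h)^{-n-1}\le h^{-n}(t+1)^{-1}$ for $t\ge0$, and $|k|\hat v(k)$ is constant. Lemma \ref{res}, which holds for each $x_j$ by symmetry, gives
$$
\Big(\int|k|^{5/2}\|a_k\Psi\|^2dk\Big)^{1/2}\le C\sum_{n\geq0}h^{-n}\|B^{1/2}\Lambda^n\Psi\|\le\frac C\epsilon\,.
$$
This proves Proposition \ref{uv}, and with it Theorems \ref{main} and \ref{slow}.\qed

\appendix

\section{Compactness of minimizing sequences}\label{app:comp}

\begin{proof}[Proof of Lemma \ref{comp}]
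A minimizing sequence $\psi_n$ is bounded in $H^1$, so its densities $\rho_n$ are bounded in $L^1\cap L^3$. Let $f_n=v*\rho_n$ and $\Phi_n=2v*f_n=\rho_n*|\cdot|^{-1}$. Since $e_N\le Ne_1<0$, the numbers $D[\rho_n,\rho_n]$ stay away from zero. After translations we may thus assume $\Phi_n(0)\ge c>0$.

Along a subsequence, $\rho_n\rightharpoonup\rho$ weakly in $L^{6/5}\cap L^3$. Then $f_n\rightharpoonup f=v*\rho$ weakly in $L^2$. Since $|\cdot|^{-1}\in L^2+L^4$, the $\Phi_n$ converge locally uniformly to $\Phi=2v*f$, and $\Phi$ vanishes at infinity. In particular $f\ne0$.

Let $\zeta^2+\bar\zeta^2=1$ on $\R^3$, with $\zeta=1$ for $|y|\le R$, $\zeta=0$ for $|y|\ge2R$, and gradients of order $1/R$. For $J\subset\{1,\dots,N\}$ put
$$
\psi_n^J=\psi_n\prod_{j\in J}\zeta(x_j)\prod_{j\notin J}\bar\zeta(x_j).
$$
Apply the IMS formula to $\cE[\psi_n,f_n]$ and drop the repulsion between $J$ and its complement. Replace $\Phi_n(x_j)$ by $\Phi(x_j)$ for $j\in J$, and by $(\Phi_n-\Phi)(x_j)$ for $j\notin J$. Using $\|f_n\|_2^2=\|f\|_2^2+\|f_n-f\|_2^2+o(1)$ and \eqref{square} for each of the two groups, we obtain
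$$
e_N\ge\sum_J\big(e_{|J|}+e_{N-|J|}\big)\|\psi_n^J\|^2+\|f\|_2^2\,\|\psi_n^\emptyset\|^2-\epsilon_{n,R}.
$$
Here $e_0=0$ and $\lim_{R\to\infty}\limsup_{n\to\infty}\epsilon_{n,R}=0$.

By \eqref{bind} and $f\neq0$, all $\|\psi_n^J\|$ with $|J|<N$ vanish in this limit. Hence $|\psi_n|^2$ is tight, and a subsequence of $\psi_n$ converges in $L^2$. The densities converge in $L^1$, and so in $L^2$ by interpolation, and the attraction terms converge. By lower semicontinuity the limit is a minimizer and the kinetic energies converge. This gives convergence in $H^1$.
\end{proof}

\section{On the energy at fixed momentum}\label{app:E}

\begin{proof}[Proof of Lemma \ref{basic}]
Translate the field by $\bar x$ and take the Fourier transform in $\bar x$. This writes $H$ as a direct integral of the operators
$$
H(q)=N^{-1}(q-\cP_f)^2+H_{\rm rel},
$$
which act on functions of the relative coordinates and the translated field; see \cite{MS}. The form $H_{\rm rel}$ does not depend on $q$, and by definition $E(q)=\inf\operatorname{spec}H(q)$. The forms $H(q)$ have a common domain, so $E(q)-q^2/N$ is finite and concave, hence continuous. Rotation invariance makes $E$ radial.

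The group $e^{iy\cdot\cP_f}$ acts by translating the field. Hence, pointwise,
$$
\big|(1-e^{iy\cdot\cP_f})|\Phi|\big|\le\big|(1-e^{iy\cdot(\cP_f-q)})\Phi\big| .
$$
Letting $y\to0$ gives $\|\cP_f|\Phi|\|\le\|(\cP_f-q)\Phi\|$. Taking the modulus does not increase the form $H_{\rm rel}$ either. So $(|\Phi|,H(0)|\Phi|)\le(\Phi,H(q)\Phi)$, and $E(0)\le E(q)$.

For the upper bound, take a unit vector $\Psi\in\cH(0,t)$ and a unit vector $f\in L^2(\R^3)$ with $\hat f$ supported within distance $t\le1$ of $p$. The vector $a^*(f)\Psi$ has norm at least $\sqrt h$ and momentum within $2t$ of $p$. The adjoint of \eqref{pull} gives
$$
(\Lambda-h)\,a^*(f)\Psi=a^*(f)\Lambda\Psi-h\sum_j(v_{x_j},f)\,\Psi .
$$
The first term on the right has norm at most $Ct$. In the second, $|(v_{x_j},f)|^2\le\int_{|k-p|\le t}\hat v^2\,dk\le Ct$. Letting $t\to0$ and using the continuity of $E$, we get $E(p)\le E(0)+h$.
\end{proof}

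\end{document}
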